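\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\numberwithin{equation}{section}

\title{Local-global principles for zero-cycles on arbitrary varieties over fields of totally $S$-adic numbers}
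\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Chow group of zero-cycles of an arbitrary smooth projective variety over the maximal extension of a number field in which a given finite set of places splits completely. The fields of totally real and of totally $p$-adic numbers are examples. We determine which families of local classes come from a global class, and we prove that a finite abelian torsor gives the only obstruction to the local-global principle for divisibility. For a simply connected variety, the group of classes of degree zero modulo $n$ is therefore purely local. No hypothesis on Tate--Shafarevich groups or on rational curves is needed. The results follow from a theorem over any field of characteristic $0$, which places the quotients of a zero-cycle by an integer in a geometrically irreducible family.
\end{abstract}

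\section{Introduction}

Let $X$ be a smooth projective variety over a number field $k$. Conjectures of Colliot-Th\'el\`ene/Sansuc and Kato/Saito predict how the Chow group $\CH_0(X)$ is related to the groups $\CH_0(X_{k_v})$ (cf.~\cite{CTS,KS86,CT95}). Results in their direction concern special varieties: curves whose Jacobian has finite Tate--Shafarevich group (cf.~\cite{Sai}), conic bundles and more general fibrations (cf.~\cite{Sal,Wit,HW16}), or homogeneous spaces (cf.~\cite{HW20}). Over finite fields, class field theory describes $\CH_0$ for every smooth projective variety (cf.~\cite{KS83}). Over number fields, Kato's cohomological Hasse principle is also known for every such variety (cf.~\cite{Jan,KeS}), but it concerns cohomology of degree $\dim X+2$ and does not decide when a zero-cycle is divisible.\\

Fix now a finite non-empty set $S$ of places of $k$, and let $K$ be the maximal extension of $k$ in which all places of $S$ split completely. For $k=\Q$ and $S=\{\infty\}$, this is the field $\Q^{\mathrm{tr}}$ of totally real numbers. By a theorem of Moret-Bailly (cf.~\cite{MB89}), rational points on smooth geometrically integral $K$-varieties satisfy a local-global principle. One is led to ask whether $\CH_0(X)$, for an arbitrary smooth projective $K$-variety $X$, is likewise determined by local and geometric data.

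Moret-Bailly's theorem does not answer this question. Rational equivalences are parametrized by countably many varieties. Those available at different places may lie on different components, none of which need be geometrically irreducible. On rationally connected varieties, difficulties of this kind are overcome by smoothing combs of rational curves, as in the work of Koll\'ar/Szab\'o, Koll\'ar and Koll\'ar/Tian (cf.~\cite{KSz,Kol,KT}). For torsors under finite groups, Moret-Bailly studied the corresponding problem for R-equivalence over $K$ (cf.~\cite{MB03}). These methods do not apply to a variety such as a surface of high degree in $\PP^3$. The purpose of this article is to treat all varieties.\\

A \emph{local embedding} is a $k$-embedding $\iota:K\to k_v$ with $v\in S$. Let $X$ be a smooth projective geometrically integral $K$-variety, and let $X_\iota$ be its base change along $\iota$. After fixing a model of $X$ over a number field, we denote by
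\[\CH_0^{\loc}(X)\subset\prod_\iota\CH_0(X_\iota)\]
the group of families $(z_\iota)$ that depend only on the restriction of $\iota$ to some number field. We use similar notation for the subgroup $A_0$ of classes of degree $0$ and for the Albanese kernel $T\subset A_0$. Finally, $e$ is the exponent of the torsion subgroup of $H_1(X(\C),\Z)$. Our first result describes the image and the kernel of localization:

\begin{thm}[Proved in Section \ref{sec arith}]\label{main1}
Let $X$ be a smooth projective geometrically integral $K$-variety.
\begin{itemize}
\item[(i)] A family $(z_\iota)\in\CH_0^{\loc}(X)$ comes from $\CH_0(X)$ if and only if there is a $\mathrm{Gal}(\bar K/K)$-invariant class $\bar z\in\CH_0(X_{\bar K})$ such that each $z_\iota$ becomes equal to $\bar z$ over $\bar k_v$.
\item[(ii)] The kernel $\mathcal K$ of $\CH_0(X)\to\CH_0^{\loc}(X)$ is a torsion group, and $e\mathcal K$ is divisible.
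\end{itemize}
\end{thm}

Modulo an integer, the geometric condition disappears on the Albanese kernel:

\begin{thm}[Proved in Section \ref{sec arith}]\label{main2}
For $X$ as above and $n\geq1$, the map
\[T(X)/n\to T^{\loc}(X)/n\]
is surjective and its kernel is killed by $e$. In particular, if $H_1(X(\C),\Z)=0$, then $A_0(X)/n\cong A_0^{\loc}(X)/n$ for all $n$.
\end{thm}

For instance, on a simply connected variety over $\Q^{\mathrm{tr}}$, a zero-cycle of degree $0$ is divisible by every integer as soon as it has even degree on each real component, for each real embedding (Corollary \ref{cor real}). For an arbitrary variety and an arbitrary zero-cycle, Theorem \ref{thm criterion} gives a necessary and sufficient condition for divisibility by $n$, in terms of a torsor under $H_1(X(\C),\Z/n)$.

Each of these statements produces a cycle over a finite extension split at $S$. We have no control on the degree of that extension, so the conjectures over number fields themselves remain open.\\

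The arithmetic input is only Moret-Bailly's theorem. The main work is a geometric statement, which reads as follows in the simply connected case:

\begin{thm}[Consequence of Theorem \ref{thm division}]\label{main3}
Let $X$ be a smooth projective geometrically integral and geometrically simply connected variety over any field $k$ of characteristic $0$. Let $z\in\CH_0(X)$, and suppose that $z=ny_i$ over field extensions $k_1,\dots,k_r$ of $k$, with $n,r\geq1$. Then there is a family of zero-cycles $y$, parametrized by a smooth projective geometrically integral $k$-variety $W$, such that $ny(w)=z$ for every point $w$ of $W$ and $y(w_i)=y_i$ for some $w_i\in W(k_i)$.
\end{thm}

The variety $W$ is built from $n$-division points on the Jacobians of complete intersection curves in $X\times\PP^N$. Using Jacobians of such curves to study torsion cycles goes back to Roitman (cf.~\cite{Roi}). We prove irreducibility in Section \ref{sec family} by transporting chains along loops in a linear system, an idea which also underlies the tube classes of Clemens and Schnell (cf.~\cite{Sch}). In Section \ref{sec points}, we use linkage (cf.~\cite{PS}) to show that any given division of $z$ is a limit of divisions of this special form.

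\section{Notations and preliminaries}\label{sec prelim}

All fields have characteristic $0$. Until Section \ref{sec arith}, the field $k$ is arbitrary and $X$ is a smooth projective geometrically integral $k$-variety of dimension $d\geq1$. The integer $e$ is the exponent of the torsion of $\pi_1^{\mathrm{ab}}(X_{\bar k})$. Our topological arguments involve finitely many data, so that the Lefschetz principle allows us to carry them out over $\C$.

\paragraph*{Zero-cycles}
The kernel of $\CH_0(X_F)\to\CH_0(X_{F'})$ is torsion for every extension $F'/F$, and it is zero if $F$ is algebraically closed. Over an algebraically closed field, $A_0$ is divisible and $T$ is uniquely divisible, by Roitman's theorem (cf.~\cite{Roi}).

A \emph{family of zero-cycles} on $X$ is a pair $(W,y)$, where $W$ is a smooth projective geometrically integral $k$-variety and $y\in\CH^d(X\times W)$. It induces maps $y_*:\CH_0(W_F)\to\CH_0(X_F)$, and we write $y(w)=y_*[w]$ for $w\in W(F)$. By the moving lemma, these maps depend only on the value of $y$ at the generic point of $W$. If $w\in W(F((t)))$ has limit $w_0\in W(F)$, then $y(w_0)$ is the specialization of $y(w)$ (cf.~\cite[\S20.3]{Ful}).

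\begin{lem}\label{lem jac}
Let $U$ be a smooth quasi-projective geometrically integral $k$-variety. Let $\cC\to U$ be a smooth projective family of geometrically connected curves, $\phi:\cC\to X$ a morphism and $Q$ a section of the relative Jacobian. There exist a family $(W,y)$, a dense open subset $W^\circ\subset W$ and a morphism $W^\circ\to U$ with the following property. A point $u\in U(F)$ lifts to some $w\in W^\circ(F)$ if and only if $Q(u)$ is the class of a line bundle on $\cC_u$, and then $y(w)=\phi_*c_1(Q(u))$.
\end{lem}

\begin{proof}
Take a line bundle $A$ on $\cC$ of large relative degree. Effective divisors $D$ in the class $Q+A$ form a Severi--Brauer scheme $W^\circ$ over $U$. Let $W$ be a smooth compactification, and let $y$ extend $\phi_*(D-c_1(A))$.
\end{proof}

\paragraph*{The torsor attached to a zero-cycle}
Fix $n\geq1$ and set $H=\pi_1^{\mathrm{ab}}(X_{\bar k})/n$. Let $\tilde X\to X_{\bar k}$ be the corresponding $H$-torsor. To a geometric zero-cycle $z=\sum m_jx_j$ we attach the sum of $H$-torsors
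\[\cT_z=\sum_j m_j\tilde X_{x_j}.\]
This is additive in $z$, and $\cT_{ny}$ has a canonical point because $nH=0$. The automorphism $h\in H$ of $\tilde X$ acts on $\cT_z$ through $\deg(z)h$. Hence, if $n$ divides $\deg z$, the set $\cT_z$ does not depend on the choice of $\tilde X$. If moreover $z$ is defined over $F$, it carries a Galois action, and we view it as a finite \'etale $F$-scheme.

For $z$ effective of degree $m$, the $\cT_z$ are the fibers of an \'etale cover of $\Sym^mX_{\bar k}$. Indeed, they form an equivariant cover of $X^m_{\bar k}$ on whose fibers the stabilizers in the symmetric group act trivially.

\begin{defi}
Let $z$ be a zero-cycle on $X$. An \emph{$n$-division of $z$ over $F$} is a quadruple $\rho=(\Gamma,\phi,f,y)$ such that
\[z=ny+\phi_*\dv(f)\]
as cycles. Here $\Gamma$ is a smooth projective $F$-curve, not necessarily connected, $\phi:\Gamma\to X_F$ is a morphism, $f$ is an invertible rational function on $\Gamma$, and $y$ is a zero-cycle on $X_F$, called the \emph{quotient}.
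\end{defi}

Every equality $[z]=n[y]$ in $\CH_0(X_F)$ comes from an $n$-division. On the components of $\Gamma$ where $f$ is not geometrically constant, its fibers define a morphism $\PP^1\to\Sym^mX_F$. Since $\PP^1_{\bar F}$ is simply connected, we get an identification of the torsors at $\infty$ and at $0$, that is, a point of $\cT_{\phi_*\dv f}$. Adding the canonical point of $\cT_{ny}$, we obtain the \emph{invariant}
\[\tau(\rho)\in\cT_z(F).\]

Over $\C$, path lifting identifies $\cT_z$ with the set of singular $1$-chains on $X(\C)$ with coefficients in $\Z/n$ and boundary $z$, taken modulo boundaries. If $\gamma$ is a path from $\infty$ to $0$ in $\PP^1(\C)$, then
\begin{equation}\label{eq chain}
\tau(\rho)=\phi_*f^{-1}(\gamma)\bmod n.
\end{equation}
The chain $f^{-1}(\gamma)$ is Poincar\'e dual to the class of $d\log f/2\pi i$. So \eqref{eq chain} turns products of functions into sums. Constants, $n$-th powers, and components contracted by $\phi$ contribute nothing to it. Note also that holomorphic $1$-forms integrate to zero along $f^{-1}(\gamma)$, as their traces to $\PP^1$ vanish.

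\begin{lem}\label{lem abel}
Let $\Lambda$ be a divisor of degree $0$ on a smooth projective connected complex curve $C$ with Jacobian $J$. Given $Q=[D]\in J$ with $nQ=[\Lambda]$, write $\Lambda=nD+\dv(g)$. The map $Q\mapsto g^{-1}(\gamma)$ is a bijection from $\{Q:nQ=[\Lambda]\}$ to the set of classes of $\Z/n$-chains on $C$ with boundary $\Lambda$. It is compatible with parallel transport in families.
\end{lem}

\begin{proof}
An integral chain $c$ with boundary $\Lambda$ defines by integration a lift $\tilde c$ of $[\Lambda]$ to the universal cover of $J$. The map $c\mapsto\tilde c/n$ induces an isomorphism of torsors under $H_1(C,\Z/n)=J[n]$, which is continuous in families. If $\partial c_D=D$, it sends $g^{-1}(\gamma)+nc_D$ to $Q$.
\end{proof}

\section{A normal form for divisions}\label{sec normal}

By an \emph{\'etale $X$-scheme} over $F$ we mean a finite \'etale $F$-scheme with an $F$-morphism to $X_F$. We write $nY$ for the disjoint union of $n$ copies of $Y$. A pair $(Y^+,Y^-)$ \emph{represents} a zero-cycle $y$ if $Y^+$ and $Y^-$ are disjoint unions of copies of closed points of $X_F$ and $y=Y^+-Y^-$. Fix a zero-cycle $z$ on $X$ and a pair $(Z^+,Z^-)$ representing it.

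\begin{lem}\label{lem normal}
Let $\rho$ be an $n$-division of $z$ over $F$, whose quotient is represented by $(Y^+,Y^-)$. There is an $n$-division $(\Gamma,\phi,f,y)$, with the same quotient and invariant, such that the zeros and poles of $f$ are simple and form \'etale $X$-schemes
\begin{equation}\label{eq normal}
\Lambda^+\cong Z^+_F\sqcup nY^-\sqcup E,\qquad \Lambda^-\cong Z^-_F\sqcup nY^+\sqcup E
\end{equation}
for some \'etale $X$-scheme $E$. One may moreover replace $E$ by $E\sqcup E'$ for any \'etale $X$-scheme $E'$.
\end{lem}

\begin{proof}
By Bertini's theorem, there is a function $h$ with simple zeros and poles whose order at each point of the support of $\dv f$ is the sign of the order of $f$. Dividing $f$ by $h$ lowers the largest multiplicity, unless it is already $1$. Thus $f$ is a product of functions with simple zeros and poles. We place each factor on its own copy of $\Gamma$. This does not change the invariant. The components added below are contracted by $\phi$, so they do not change it either.

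Let $\lambda$ be a zero of $f$, with image $x\in X_F$, and set $m=[F(\lambda):F(x)]$. Add a copy of $\PP^1_{F(x)}$ mapping to $x$, with a function of divisor $x_1+\dots+x_m-\lambda'$. Here the points are distinct, the $x_j$ are rational, and $\lambda'\cong\lambda$ over $F(x)$. Do the same, with opposite signs, for each pole of the original $f$. The zeros and the poles now have the form $E_1\sqcup A^+$ and $E_1\sqcup A^-$, where $(A^+,A^-)$ represents $z-ny$.

For any \'etale $X$-scheme $E'$, adding $\PP^1_{E'}$ with its coordinate function adds $E'$ both to the zeros and to the poles. Set $A_1^\pm=Z_F^\pm\sqcup nY^\mp$ and apply this to $E'=A_1^+\sqcup A_1^-$. Since $A^+\sqcup A_1^-\cong A^-\sqcup A_1^+$, we get \eqref{eq normal} with $E=E_1\sqcup A^+\sqcup A_1^-$. The same operation proves the last assertion.
\end{proof}

\section{An irreducible family of divisions}\label{sec family}

Assume that $n$ divides $\deg z$. We let the configuration \eqref{eq normal} move, and we keep its points apart with an auxiliary projective space. Fix integers $a,b^+,b^-\geq1$ with $b^+-b^-=\deg(z)/n$, and fix $N\geq3$. Set $X'=X\times\PP^N$, with projection $\pr:X'\to X$, and $Z=Z^+\sqcup Z^-$. In the product
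\[R_{Z/k}(\PP^N_Z)\times\big(X\times(\PP^N)^n\big)^{b^+}\times\big(X\times(\PP^N)^n\big)^{b^-}\times\big(X\times(\PP^N)^2\big)^{a},\]
consider the open subset where all the geometric coordinates in $\PP^N$ are distinct. Let $B_0$ be its quotient by the free action of $\mathfrak S_{b^+}\times\mathfrak S_{b^-}\times\mathfrak S_a$. This is a smooth geometrically integral variety. It parametrizes \'etale $X$-schemes $Y^+,Y^-,E$ of degrees $b^+,b^-,a$, together with an embedding in $\PP^N$ of the scheme $\Lambda^+\sqcup\Lambda^-$ defined by \eqref{eq normal}.

We regard $\Lambda^+$ and $\Lambda^-$ as disjoint subschemes of $X'$. They have the same degree $\ell$. Setting $\Lambda=\Lambda^+-\Lambda^-$ and $y_0=Y^+-Y^-$, we have
\begin{equation}\label{eq push}
\pr_*\Lambda=z-ny_0.
\end{equation}

Fix a very ample $\cO_X(1)$, set $c=d+N-1$, and choose line bundles
\begin{equation}\label{eq degrees}
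L_j=\cO(p_j,q_j)\quad\text{with}\quad p_j\geq2,\ \ q_j\geq2\ell+1\qquad(1\leq j\leq c)
\end{equation}
on $X'$. The support $|\Lambda|$ imposes independent conditions on the sections of $L_j$. Hence the tuples $(F_1,\dots,F_c)$ of sections vanishing on $|\Lambda|$ form a vector bundle $B\to B_0$. Let $B^\circ\subset B$ be the open subset where they cut out a smooth curve $C$. Such a curve is geometrically connected. Define
\[U=\{(b,Q)\;:\;b\in B^\circ,\ Q\in\mathrm{Jac}(C_b),\ nQ=[\Lambda]\},\]
a finite \'etale cover of $B^\circ$.

At a geometric point of $U$, write $Q=[D]$ and $\Lambda=nD+\dv(g)$. By \eqref{eq push},
\begin{equation}\label{eq universal}
z=n(y_0+\pr_*D)+\pr_*\dv(g).
\end{equation}
The invariant of this $n$-division is the image under $\pr_*$ of the chain of Lemma \ref{lem abel}. It is locally constant on $U(\C)$. Indeed, when the configuration moves, the points of $Z$ do not move in $X$, the paths traced in $X$ by the two copies of $E$ cancel, and those traced by $Y^\pm$ occur $n$ times. The construction is Galois equivariant, so it defines a $k$-morphism $U\to\cT_z$.

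\begin{pro}\label{prop irr}
For every $\tau\in\cT_z(k)$, the fiber $U_\tau$ is smooth and geometrically integral.
\end{pro}

\begin{proof}
We work over $\C$.

\emph{Step 1: Restricting to a linear system on a surface.} Fix a point of $B_0$ and let $I$ be the ideal of $|\Lambda|$. The sheaf $I(1,2\ell)$ is globally generated. Hence, by \eqref{eq degrees}, the sections of $I\otimes L_j$ embed the blow-up of $X'$ along $|\Lambda|$. For the same reason, $I\mathfrak m_\lambda\otimes L_j$ is globally generated for each $\lambda\in|\Lambda|$.

General sections $F_1,\dots,F_{c-1}$ cut out a smooth connected surface $\Sigma\supset|\Lambda|$, and $H_1(\Sigma,\Z)=H_1(X,\Z)$ by the Lefschetz theorem. As $F_c$ varies, the smooth curves $C\subset\Sigma$ that it defines correspond to the smooth hyperplane sections of the blow-up $\tilde\Sigma$ of $\Sigma$ along $|\Lambda|$. In particular, $B^\circ$ is non-empty. Lefschetz theory for $\tilde\Sigma$ gives an exact sequence
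\[0\to V\to H_1(C,\Z)\to H_1(X,\Z)\to0,\]
in which $V$ is generated by the vanishing cycles. These are all conjugate up to sign under monodromy (cf.~\cite[Lem.~2.26 and \S3.2.2]{Voi}).

By Lemma \ref{lem abel}, the fiber of $U\to B^\circ$ at $C$ is a torsor under $H_1(C,\Z/n)$, and monodromy acts on it by affine maps. The fiber of $U_\tau$ is an orbit under translation by $V$. Since $B^\circ$ is connected, it is enough to show that the monodromy group contains all translations by $V$. The translations that it contains form a subgroup stable under conjugation. We are thus reduced to realizing the translation by a single vanishing cycle.\\

\emph{Step 2: Moving a marked point around a vanishing cycle.} Choose $\lambda\in\Lambda^+$. A general section $F$ of $I\mathfrak m_\lambda\otimes L_c$ defines a curve on $\Sigma$ whose only singularity is an ordinary node at $\lambda$. Take sections $G_1,G_2$ of $I\otimes L_c$ whose differentials on $\Sigma$ at $\lambda$ are independent, and consider the curves $F+s_1G_1+s_2G_2=0$ for small $s=(s_1,s_2)$.

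By the Morse lemma with parameters, there are coordinates $(u,v)$ near $\lambda$, depending on $s$, in which these curves are given by $uv=t(s)$. Let $(\alpha(s),\beta(s))$ be the coordinates of $\lambda$. By the choice of $G_1$ and $G_2$, the map sending $s$ to the critical point of the local equation is a local isomorphism. So $(\alpha,\beta)$ are coordinates on the parameter space. Since $\lambda$ lies on all the curves, we have $t=\alpha\beta$.

For $\alpha\beta\neq0$ the curve is smooth. The core $\delta$ of the annulus $uv=t$ is a vanishing cycle for $\tilde\Sigma$, since it shrinks to a node outside $|\Lambda|$ when $\alpha$ tends to $0$ with $\beta\neq0$ fixed. Consider the loop
\[(\alpha,\beta)=\big(\varepsilon\exp(i\theta),\varepsilon\exp(-i\theta)\big),\qquad 0\leq\theta\leq2\pi.\]
Along this loop $t$ is constant, so the annulus does not move. Outside the annulus, the family of marked curves is topologically trivial over the whole parameter polydisc. Meanwhile, $\lambda$ travels once around $\delta$. As $\lambda$ has multiplicity $1$ in $\Lambda$, every chain with boundary $\Lambda$ is changed by the same class $\pm\delta$. This is the required translation.
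\end{proof}

\section{Reaching a given division by linkage}\label{sec points}

We can now prove the main geometric result. Theorem \ref{main3} is a special case, since $\cT_z$ is a point when $H=0$.

\begin{thm}\label{thm division}
Let $z$ be a zero-cycle on $X$ of degree divisible by $n$, and let $\tau\in\cT_z(k)$. Let $k_1,\dots,k_r$ be field extensions of $k$, with $r\geq1$. For each $i$, let $\rho_i$ be an $n$-division of $z$ over $k_i$, with quotient $y_i$ and invariant $\tau$. Then there exist a family of zero-cycles $(W,y)$ and points $w_i\in W(k_i)$ such that:
\begin{itemize}
\item[(i)] $ny(w)=z$ in $\CH_0(X_F)$ for every extension $F/k$ and every $w\in W(F)$;
\item[(ii)] $y(w_i)=y_i$ in $\CH_0(X_{k_i})$ for every $i$.
\end{itemize}
\end{thm}

The proof has five steps. In Step 1 we choose the numerical data of Section \ref{sec family}. In Step 2 we complete the curve of $\rho_i$ to a complete intersection, in such a way that its function is an $n$-th power where the two pieces meet. In Steps 3 and 4 we smooth this complete intersection and get a point of $U_\tau$. Step 5 concludes.

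\begin{proof}
\emph{Step 1: Choosing the numerical data.} Represent $y_i$ by a pair $(Y_i^+,Y_i^-)$ of non-empty schemes. After adding copies of $Y_i^-$ to both members, the degrees $b^\pm$ of $Y_i^\pm$ do not depend on $i$. Put $\rho_i=(\Gamma_i,\phi_i,f_i,y_i)$ in the form of Lemma \ref{lem normal}, with $E_i$ non-empty. After adding copies of $E_i$, its degree $a$ does not depend on $i$ either.

On each $\Gamma_i$, choose a very ample line bundle $M_i$ such that
\begin{equation}\label{eq M}
M_i\otimes\phi_i^*\omega_X\otimes\omega_{\Gamma_i}^{-1}\in n\Pic(\Gamma_i).
\end{equation}
Use it to embed $\Gamma_i$ in $\PP^N_{k_i}$, with the same $N\geq3$ for all $i$. Together with $\phi_i$, this embeds $\Gamma_i$ in $X'_{k_i}$, and the zeros and poles of $f_i$ define a $k_i$-point of $B_0$.

Choose $L_1=\dots=L_{c-1}$ as in \eqref{eq degrees}, such that all the sheaves $I_{\Gamma_i}\otimes L_1$ are globally generated. For each $i$, take general sections $F_1,\dots,F_{c-1}$ of this sheaf. The conormal bundle of $\Gamma_i$ has rank $c$, so their differentials are dependent only in codimension $2$, that is, nowhere on $\Gamma_i$. By Bertini's theorem outside $\Gamma_i$, they cut out a smooth surface $\Sigma_i\supset\Gamma_i$. It is geometrically connected, being a complete intersection of ample divisors.

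Finally, choose $L_c$ as in \eqref{eq degrees} such that
\[\textstyle\sum_jp_j\equiv0\quad\text{and}\quad\sum_jq_j\equiv N+2\pmod n.\]
By adjunction, the line bundle $\mathcal D_i=(\cO_{\Sigma_i}(-\Gamma_i)\otimes L_c)|_{\Gamma_i}$ is
\[\mathcal D_i\cong\phi_i^*\big(\omega_X(\textstyle\sum p_j)\big)\otimes\omega_{\Gamma_i}^{-1}\otimes M_i^{\sum q_j-N-1}.\]
By \eqref{eq M}, it has the form $A_i^n$. Twisting $L_c$ by a high power of $\cO(n,n)$ preserves the congruences. We may thus assume that each $A_i$ has arbitrarily large degree on every component of $\Gamma_i$, and that the maps
\begin{equation}\label{eq surj}
H^0(X'_{k_i},I_{\Gamma_i}\otimes L_c)\to H^0(\Gamma_i,\mathcal D_i)
\end{equation}
are surjective. The varieties $B$ and $U$ are now determined. In Steps 2--4 we fix $i$, drop it from the notation for $\Gamma,\Sigma,f,A,\mathcal D$, and write $F=k_i$.\\

\emph{Step 2: An $n$-th root on a singular complete intersection.} Let $\pi:\tilde\Gamma\to\Gamma$ be the normalization of the degree $n$ cover $w^n=f$. We may assume that $\pi^*A$ is very ample. The divisor $\tilde R$ of a general section $\tilde s$ of $\pi^*A$ is reduced and avoids $\pi^{-1}(|\Lambda|)$. It contains no two distinct geometric points of one fiber of $\pi$, because such pairs vary in dimension $1$ and each imposes two conditions on $\tilde s$. So the norm of $\tilde s$ is a section $s$ of $A^n=\mathcal D$ whose divisor $R$ is isomorphic to $\tilde R$. In particular, $R$ avoids $|\Lambda|$, and $f|_R$ is the $n$-th power of a unit.

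Lift $s$ to a section $F_c$ by \eqref{eq surj}. We obtain a point $b\in B(F)$ whose curve is a divisor
\[C_0=\Gamma+\Gamma'\subset\Sigma,\qquad\text{with}\quad\Gamma\cap\Gamma'=R\]
as schemes. No smoothness of $\Gamma'$ is needed. The support of $\Lambda$ lies in the smooth locus of $C_0$. Since $\cO_{C_0}=\cO_\Gamma\times_{\cO_R}\cO_{\Gamma'}$, there is an exact sequence
\[\cO(R)^\times\xrightarrow{\ \partial\ }\Pic(C_0)\to\Pic(\Gamma)\times\Pic(\Gamma').\]
The bundle $\cO_{C_0}(\Lambda)$ is trivialized by $f^{-1}$ on $\Gamma$ and by $1$ on $\Gamma'$, so its class is $\pm\partial(f|_R)$. Hence it has an $n$-th root $Q_0$ which is trivial on $\Gamma$ and on $\Gamma'$.\\

\emph{Step 3: Smoothing.} Since $B$ is smooth and geometrically integral, there is an $F[[t]]$-point of $B$ with special point $b$ and generic point in $B^\circ$. The associated complete intersection $\cC$ is flat over $F[[t]]$, and $\Lambda^\pm$ are relative Cartier divisors on it.

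By Grothendieck's existence theorem and the vanishing of $H^2(C_0,\cO)$, the map $\Pic(\cC)\to\Pic(C_0)$ is surjective. Via the exponential, its kernel is a quotient of the $F$-vector space $H^1(\cC,t\cO_\cC)$, so it is divisible. Therefore $Q_0$ lifts to a line bundle $\cQ$ with $\cQ^n\cong\cO_\cC(\Lambda)$. On the generic fiber, this gives a point $u_i\in U(F((t)))$.

The class $y_0+\pr_*c_1(\cQ)$ on $X_{F((t))}$ specializes to
\begin{equation}\label{eq sp}
y_i+\pr_*\big(c_1(Q_0)\cap([\Gamma]+[\Gamma'])\big)=y_i.
\end{equation}

\emph{Step 4: Checking that $u_i$ lies in $U_\tau$.} Write $\cQ=\cO(D^+-D^-)$, where $D^+$ and $D^-$ are ample effective Cartier divisors, finite over $F[[t]]$, disjoint from each other and from $|\Lambda|$. The disjoint linearly equivalent divisors $\Lambda^++nD^-$ and $\Lambda^-+nD^+$ define a finite morphism $g:\cC\to\PP^1_{F[[t]]}$. It is flat because $\cC$ is Cohen--Macaulay. Its fibers therefore define a morphism $\PP^1_{F[[t]]}\to\Sym^mX$. Since $\PP^1_{\bar F[[t]]}$ is simply connected, the invariant of \eqref{eq universal} can be computed on the special fiber.

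There, it is the sum of the contributions \eqref{eq chain} of $g$ on the normalized components of $C_0$, counted with their multiplicities. As $Q_0$ is trivial on $\Gamma$, the restriction of $g$ to each component of $\Gamma$ equals $f$ up to a constant and an $n$-th power. As $Q_0$ is trivial on $\Gamma'$, the restriction of $g$ to each component of $\Gamma'$ is a constant times an $n$-th power. So the invariant is $\tau(\rho_i)=\tau$.\\

\emph{Step 5: Conclusion.} By Proposition \ref{prop irr}, Lemma \ref{lem jac} applies to $U_\tau$ with its tautological section $Q$. Add $y_0$ to the resulting family, and call the sum $(W,y)$. Equality \eqref{eq universal} gives (i) at the generic point, hence at every point. Each $u_i$ comes from a line bundle, so it lifts to $W^\circ(k_i((t)))$. By \eqref{eq sp}, the limit $w_i\in W(k_i)$ of this lift satisfies (ii).
\end{proof}

\section{Galois descent in a family}\label{sec descent}

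When the quotients $y_i$ all have the same Galois-invariant geometric class, the condition on the invariants can be met after multiplying by $e$.

\begin{lem}\label{lem e}
Let $\rho=(\Gamma,\phi,f,y)$ and $\rho'=(\Gamma',\phi',f',y')$ be $m$-divisions of a zero-cycle $z'$ over an algebraically closed field. Assume that $y$ and $y'$ are rationally equivalent. Then the $em$-divisions of $ez'$ given by $f^e$ and by $f'^e$ have the same invariant.
\end{lem}

\begin{proof}
We work over $\C$. Write $y'-y=\psi_*\dv(h)$ and consider the integral chains
\[c=\phi_*f^{-1}(\gamma)-\phi'_*f'^{-1}(\gamma),\qquad c_0=\psi_*h^{-1}(\gamma).\]
Then $c-mc_0$ is a cycle along which every holomorphic $1$-form integrates to zero. By Hodge theory, it is torsion in $H_1(X(\C),\Z)$. Hence $ec$ is homologous to $emc_0$, and the lemma follows from \eqref{eq chain}.
\end{proof}

\begin{thm}\label{thm descent}
Let $\bar z\in\CH_0(X_{\bar k})$ be Galois invariant. Let $k_1,\dots,k_r$ be extensions of $k$, with $r\geq1$, and let $z_i\in\CH_0(X_{k_i})$ be classes that become equal to $\bar z$ over $\bar k_i$.
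\begin{itemize}
\item[(i)] There exist $m\geq1$ and $z'\in\CH_0(X)$ such that $mz_i=z'$ for all $i$.
\item[(ii)] For any such $m$ and $z'$, there exist a family $(W,y)$ and points $w_i\in W(k_i)$ such that $y(w_i)=z_i$ for all $i$, and $em\,y(w)=ez'$ for every point $w$. Moreover, $y(w)=\bar z$ at every geometric point $w$.
\end{itemize}
\end{thm}

\begin{proof}
By taking a norm, some multiple $m\bar z$ comes from a class $z'$ on $X$. The classes $mz_i-z'$ are torsion, so multiplying $m$ and $z'$ by a suitable integer gives (i).

For (ii), represent $z'$ by a cycle and set $n=em$ and $z=ez'$. By Lemma \ref{lem e}, the $e$-th powers of all geometric $m$-divisions of $z'$ with quotient in the class $\bar z$ have one and the same invariant $\tau\in\cT_z(\bar k)$. Since $\bar z$ is Galois invariant, so is $\tau$. The equalities $mz_i=z'$ thus give $n$-divisions of $z$ over the $k_i$ with invariant $\tau\in\cT_z(k)$, and Theorem \ref{thm division} applies.

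Finally, for $\Omega$ algebraically closed, the group $y_*A_0(W_\Omega)$ is divisible and killed by $n$, hence zero. So $y$ is geometrically constant, with value $\bar z$.
\end{proof}

\begin{rem}
Taking $r=1$ and $k_1=\bar k$, we see that every Galois-invariant class of zero-cycles is defined over the function field of a geometrically integral $k$-variety.
\end{rem}

\section{Local-global principles}\label{sec arith}

We return to the fields $k$ and $K$ of the Introduction. We use the following two results.
\begin{itemize}
\item[(a)] \emph{(Moret-Bailly, \cite[Thm.~1.3]{MB89}).} Let $W$ be a smooth geometrically integral $k$-variety, and let $\Omega_v\subset W(k_v)$ be non-empty open subsets, for $v\in S$. There is a point of $W(K)$ whose image under every local embedding $K\to k_v$ lies in $\Omega_v$.
\item[(b)] \emph{(\cite[Lem.~1.8]{Wit}).} If $W$ is smooth and projective over $k_v$, the map $W(k_v)\to\CH_0(W)/n$ is locally constant.
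\end{itemize}
Together they give the next lemma.

\begin{lem}\label{lem MB}
Let $(W,y)$ be a family of zero-cycles over $k$, let $w_v\in W(k_v)$ for $v\in S$, and let $n\geq1$. There is a point $w\in W(K)$ such that
\[y(w)_\iota-y(w_v)\in n\,y_*A_0(W_{k_v})\]
for every local embedding $\iota:K\to k_v$. In particular, if the family $ny$ is constant, then $y(w)_\iota=y(w_v)$.\qed
\end{lem}

The field $K$ does not change if we replace $k$ by a finite subextension $k'$ of $K/k$ and $S$ by the set of places above it. Every $k$-embedding $k'\to k_v$ with $v\in S$ extends to a local embedding. In the proofs below, we may therefore assume that $X$ and the other global data are defined over $k$. We may also assume that the local data are indexed by $S$, and that a given $\mathrm{Gal}(\bar K/K)$-invariant class is invariant under $\mathrm{Gal}(\bar k/k)$.

\begin{thm}\label{thm criterion}
Let $X$ be a smooth projective geometrically integral $K$-variety, and let $z$ be a zero-cycle on $X$ of degree divisible by $n$. The following are equivalent:
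\begin{itemize}
\item[(i)] the class of $z$ lies in $n\CH_0(X)$;
\item[(ii)] there is a point $\tau\in\cT_z(K)$ such that, for every local embedding $\iota$, the cycle $z_\iota$ has an $n$-division with invariant $\iota(\tau)$.
\end{itemize}
In particular, if $H_1(X(\C),\Z/n)=0$, the map $\CH_0(X)/n\to\prod_\iota\CH_0(X_\iota)/n$ is injective.
\end{thm}

\begin{proof}
If (i) holds, take for $\tau$ the invariant of an $n$-division over $K$. Conversely, Theorem \ref{thm division} applied to the fields $k_v$, $v\in S$, gives a family $(W,y)$ with $ny=z$ and $W(k_v)\neq\emptyset$ for all $v\in S$. By (a), the variety $W$ has a $K$-point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The condition in (i) is clearly necessary. Conversely, apply Theorem \ref{thm descent} to $\bar z$ and to the classes $z_v$. The family $em\,y$ is constant, so Lemma \ref{lem MB} with $n=em$ gives a class $y(w)\in\CH_0(X)$ with the prescribed localizations.

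The group $\mathcal K$ is torsion because $S$ is non-empty. Let $z'\in\mathcal K$ and $m\geq1$. Apply Theorem \ref{thm descent}(ii) with these $m$ and $z'$, with $\bar z=0$ and with $z_v=0$ for all $v\in S$. Lemma \ref{lem MB} gives a class $y(w)\in\mathcal K$ such that $m(e\,y(w))=ez'$. Hence $e\mathcal K$ is divisible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $z'\in T(X)$, and suppose that $z'=nz_v$ with $z_v\in T(X_{k_v})$ for each $v\in S$. By Roitman's theorem, there is a unique $\bar z\in T(X_{\bar k})$ with $n\bar z=z'$. By uniqueness, it is Galois invariant and each $z_v$ is geometrically equal to it. Theorem \ref{thm descent}(ii) with $m=n$ and (a) give a class $y(w)\in T(X)$ with $n(e\,y(w))=ez'$. So the kernel is killed by $e$.

For surjectivity we may assume that $d\geq2$, since $T$ vanishes for curves. Let $z_v\in T(X_{k_v})$ be given for $v\in S$. By Bertini's theorem, for $\nu$ large, each $z_v$ is supported on a smooth curve cut out by $d-1$ sections of $\cO_X(\nu)$. Over the space of all such smooth curves $C$, let $P$ be the kernel of the map from the relative Jacobian to the Albanese variety of $X$. Its fibers are connected, because $H_1(C,\Z)\to H_1(X,\Z)$ is surjective. Thus $P$ is smooth and geometrically integral.

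Lemma \ref{lem jac}, applied to $P$, gives a family $(W,y)$ with values in $T$ and points $w_v\in W(k_v)$ with $y(w_v)=z_v$. By Lemma \ref{lem MB}, some $y(w)\in T(X)$ is congruent to $z_v$ modulo $nT(X_{k_v})$ at every local embedding.

If $H_1(X(\C),\Z)=0$, then $e=1$ and $T=A_0$, which proves the last assertion.
\end{proof}

We end with two cases in which the description can be made more precise.

\begin{cor}\label{cor real}
Let $X$ be a smooth projective geometrically integral variety over $\Q^{\mathrm{tr}}$ with $H_1(X(\C),\Z)=0$. Then $2A_0(X)$ is divisible. It consists of the classes that have even degree on each connected component of $X_\iota(\R)$, for each real embedding $\iota$. The quotient $A_0(X)/2$ is the group of locally constant families of elements of
\[\ker\Big((\Z/2)^{\pi_0(X_\iota(\R))}\xrightarrow{\ \mathrm{sum}\ }\Z/2\Big).\]
\end{cor}

\begin{proof}
By a theorem of Colliot-Th\'el\`ene/Ischebeck (cf.~\cite{CTI}), counting real points on each component maps $A_0(X_\iota)$ onto the displayed group, with divisible kernel. Theorem \ref{main2} then gives the description of $A_0(X)/2$. It also shows that $A_0(X)/2n\to A_0(X)/2$ is bijective for every $n$, which means that $2A_0(X)$ is divisible.
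\end{proof}

\begin{cor}
Let $X$ be a smooth projective geometrically integral $K$-variety with $e=1$, such that $A_0(X_\Omega)=0$ for every algebraically closed field $\Omega\supset K$. Then $A_0(X)\to A_0^{\loc}(X)$ is an isomorphism.
\end{cor}

\begin{proof}
Surjectivity is Theorem \ref{main1}(i) with $\bar z=0$. The group $A_0(X)$ has finite exponent, by the decomposition of the diagonal (cf.~\cite{BS}). The kernel is divisible by Theorem \ref{main1}(ii), so it is zero.
\end{proof}

\begin{rem}
The last corollary applies to varieties that are not uniruled, such as simply connected elliptic surfaces of Kodaira dimension $1$ with $p_g=0$ (cf.~\cite{BKL}). For general $X$, we make no claim that the divisible group $e\mathcal K$ vanishes.
\end{rem}

\end{document}
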